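\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\s}{\mathbf{s}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{char}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Corr}[Th]{Corollary}

\begin{document}
\title[Truncated symmetric Poisson algebras without delta-sets]{Lie nilpotence and solvability of truncated symmetric Poisson algebras without delta-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\s(L)$ be the truncated symmetric Poisson algebra of a Lie algebra $L$ in characteristic $p>0$.
Monteiro Alves and Petrogradsky determined when $\s(L)$ is Lie nilpotent, strongly Lie nilpotent, strongly solvable and, for $p>2$, solvable.
Their proof rests on delta-sets and the theory of Poisson PI-algebras.
We give a short proof from the definitions.

Computing modulo the square of a principal ideal, we show that each of these Lie properties forces, in any Poisson algebra, an identity $\{x,y_1\}\cdots\{x,y_N\}\equiv0$.
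In $\s(L)$ this identity says at once that $\dim[x,L]<N$ for all $x\in L$.
We also recover the formula for the Lie nilpotency class of $\s(L)$ and the corresponding theorem for the symmetric algebra $S(L)$.
\end{abstract}
\maketitle

\section{Introduction}
A classical question on identical relations asks how a Lie identity of an algebra built from a group or a Lie algebra restricts the original object.
For group rings, Lie nilpotence and solvability were described by Passi, Passman and Sehgal~\cite{PPS}.
For restricted enveloping algebras this was done by Riley and Shalev~\cite{RS}, the solvability being treated in odd characteristic.

Monteiro Alves and Petrogradsky~\cite{MP} answered the question for truncated symmetric Poisson algebras $\s(L)$.
The difficult part of their two main theorems is that a Lie nilpotent or solvable $\s(L)$ has $\dim[L,L]<\infty$.
They start from a theorem of Giambruno and Petrogradsky~\cite{GP}, which depends on the customary identities of Farkas~\cite{F} and on delta-sets.
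It reduces the problem to one element $x$ acting on an abelian ideal.
In the solvable case they then prove that $\ad x$ is algebraic, pass to its Jordan decomposition, and treat zero and nonzero eigenvalues separately.
Characteristic $2$ needs further computations.

We show that none of these reductions is needed.
For any element $x$ of any Poisson algebra $R$,
$$
\{xa,xb\}\equiv x(ab'-a'b)\pmod{x^2R},\qquad\text{where } a'=\{x,a\}.
$$
The term $x^2\{a,b\}$, which the abelian ideal serves to remove in~\cite{MP}, has disappeared.
What is left is the bracket of a commutative ring with one derivation, and a single induction controls its derived series.

Section~\ref{Sdef} contains the definitions, and Section~\ref{Smain} states the results and compares them with earlier work.
The difficult implications are proved in Sections~\ref{Sid} and~\ref{Swidth}, and the two main theorems are completed in Sections~\ref{Snilp} and~\ref{Ssolv}.
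Sections~\ref{Sclass} and~\ref{Ssym} deal with the nilpotency classes and with $S(L)$; the main theorems do not depend on them.
No outside result is used in the proofs.

The ground field is $K$.
For a Lie algebra $L$ we put $\gamma_1(L)=\delta_0(L)=L$, $\gamma_{n+1}(L)=[\gamma_n(L),L]$, $\delta_{n+1}(L)=[\delta_n(L),\delta_n(L)]$, and $L^2=[L,L]$.
Products and brackets of subspaces denote linear spans.

\section{Poisson algebras and their Lie series}\label{Sdef}
A \emph{Poisson algebra} $R$ is a unital commutative associative algebra with a Lie bracket $\{\ ,\ \}$ obeying the Leibniz rule $\{ab,c\}=a\{b,c\}+b\{a,c\}$.
Ideals and their powers refer to the associative product.
An ideal $J$ is a \emph{Poisson ideal} if $\{J,R\}\subseteq J$.

We call $R$ \emph{Lie nilpotent} or \emph{solvable} if it is nilpotent or solvable as a Lie algebra.
Besides $\gamma_n(R)$ and $\delta_n(R)$, consider the ideals
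$$
R^{(0)}=\tilde\delta_0(R)=R,\qquad R^{(n+1)}=\{R^{(n)},R\}R,\qquad
\tilde\delta_{n+1}(R)=\{\tilde\delta_n(R),\tilde\delta_n(R)\}R.
$$
The algebra is \emph{strongly Lie nilpotent} if some $R^{(n)}$ vanishes, and \emph{strongly solvable} if some $\tilde\delta_n(R)$ vanishes.
The \emph{Lie nilpotency class} and the \emph{strong Lie nilpotency class} are the least $n$ with $\gamma_{n+1}(R)=0$ and with $R^{(n)}=0$, respectively.
By induction,
\begin{equation}\label{weak}
\gamma_{n+1}(R)\subseteq R^{(n)},\qquad \delta_n(R)\subseteq\tilde\delta_n(R),\qquad n\ge0.
\end{equation}

The \emph{symmetric algebra} $S(L)$ is the polynomial ring on a basis of $L$, with the Poisson bracket extending the product of $L$.
If $\ch K=p>0$, the bracket descends to the \emph{truncated symmetric algebra} $\s(L)=S(L)/(v^p\mid v\in L)$.
Given any basis of $L$, the monomials with all exponents less than $p$ form a basis of $\s(L)$.
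In particular, $L$ is a Lie subalgebra of $\s(L)$, and a product of linearly independent elements of $L$ is nonzero.

\section{Main results: Lie identities of symmetric algebras}\label{Smain}
\subsection{The theorems of Monteiro Alves and Petrogradsky}
The following two statements are the main theorems of~\cite{MP}.

\begin{Th}\label{Tnilp}
For a Lie algebra $L$ over a field of characteristic $p>0$, these are equivalent:
\begin{enumerate}
\item $\s(L)$ is strongly Lie nilpotent;
\item $\s(L)$ is Lie nilpotent;
\item $L$ is nilpotent and $\dim L^2<\infty$.
\end{enumerate}
\end{Th}

\begin{Th}\label{Tsolv}
For a Lie algebra $L$ over a field of characteristic $p>0$, consider the conditions:
\begin{enumerate}
\item $\s(L)$ is strongly solvable;
\item $\s(L)$ is solvable;
\item $L$ is solvable and $\dim L^2<\infty$.
\end{enumerate}
Conditions {\rm(1)} and {\rm(3)} are always equivalent. For $p>2$ all three are equivalent.
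\end{Th}

They are accompanied in~\cite{MP} by two further results, the second of which extends a theorem of Shestakov~\cite{Sh}.

\begin{Th}\label{Tclass}
If $\s(L)$ is Lie nilpotent, then its strong Lie nilpotency class is
$$1+(p-1)\sum_{i\ge1}i\cdot\dim\big(\gamma_{i+1}(L)/\gamma_{i+2}(L)\big).$$
For $p>3$ this number is also its Lie nilpotency class.
\end{Th}

\begin{Th}\label{Tsym}
Over any field $K$, each of the following properties of $S(L)$ is equivalent to $L$ being abelian: strong Lie nilpotence, Lie nilpotence, strong solvability, and, when $\ch K\ne2$, solvability.
\end{Th}

\subsection{A Poisson identity}
Our proofs rest on one fact about arbitrary Poisson algebras.

\begin{Th}\label{Tid}
Let $R$ be a Poisson algebra over a field $K$, and let $n\ge1$. Assume one of the following:
\begin{enumerate}
\item $\gamma_{n+1}(R)=0$, and put $N=n$;
\item $\tilde\delta_n(R)=0$, and put $N=2^n-1$;
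\item $\delta_n(R)=0$ and $\ch K\ne2$, and put $N=2^n-1$.
\end{enumerate}
Then $R$ satisfies the identity
\begin{equation}\label{star}
\{x,y_1\}\{x,y_2\}\cdots\{x,y_N\}\equiv0.
\end{equation}
\end{Th}

\subsection{Related work}
The closest result is due to Siciliano and Usefi~\cite{SU}.
They prove that $\{R,R\}R$ is nil when $R$ is Lie nilpotent, or solvable with $\ch K\ne2$, and they deduce Theorem~\ref{Tsym} from this.
Their argument passes through a nine-step Poisson version of a theorem of Sharma--Srivastava and Smirnov--Zalesskii.
Nilness alone says nothing about $\s(L)$, where $\{R,R\}R$ is always nil.
On the other hand, \eqref{star} gives $\{x,y\}^N=0$ and hence their nilness theorem.
Case~(2) of Theorem~\ref{Tid} is not new: it follows from~\cite[Proposition~3.1]{SU}.
We include it because it comes from the same formula as case~(3).

The bracket $ab'-a'b$ on a commutative ring with a derivation is classical; see Jordan and Jordan~\cite{JJ}.
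It appears in~\cite[Section~10]{MP} after the reduction to an abelian ideal.
The induction that produces the exponent $2^n-1$ occurs in~\cite[Proposition~3.1]{SU}, and in Mashurov's theorem on solvable transposed Poisson algebras~\cite[Lemma~7.2, Theorem~7.3]{M}, which covers this bracket.
Bounding the dimensions of commutator spaces by means of a nilpotent ideal is a method used for enveloping algebras by Usefi~\cite{U}.
What the present paper adds is the passage to $xR/x^2R$, which makes the one-derivation computation available in every Poisson algebra, and the resulting identity~\eqref{star}.

The easy implications $(3)\Rightarrow(1)$ of Theorems~\ref{Tnilp} and~\ref{Tsolv} are proved with the same ideas as in~\cite{MP}.
The sources of Lemmas~\ref{Lneu} and~\ref{Ltwo} are given where they are stated.

\section{Principal ideals of Poisson algebras}\label{Sid}
In this section we prove Theorem~\ref{Tid}.
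Fix an element $x$ of a Poisson algebra $R$ and write $a'=\{x,a\}$.
Let $A$ be the ideal generated by all $a'$, $a\in R$, and put $A^0=R$.
The Leibniz rule gives
\begin{equation}\label{leib}
\{xa,b\}=ab'+x\{a,b\},\qquad \{xa,xb\}=x(ab'-a'b)+x^2\{a,b\}.
\end{equation}
Since $(xc)'=xc'$, the second formula shows that
\begin{equation}\label{ideals}
\{xR,xR\}\subseteq xR,\qquad \{xR,x^2R\}\subseteq x^2R.
\end{equation}

\begin{Lemma}\label{Lkey}
For all $n\ge0$ we have
\begin{enumerate}
\item $A^n\subseteq\gamma_{n+1}(R)+xR$;
\item $xA^{2^n-1}\subseteq\tilde\delta_n(R)+x^2R$;
\item $xA^{2^n-1}\subseteq\delta_n(R)+x^2R$, provided that $\ch K\ne2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The claims are trivial for $n=0$. We pass from $n$ to $n+1$.

Claim 1. The ideal $A^{n+1}$ is spanned by the elements $cy'$ with $c\in A^n$, $y\in R$. By~\eqref{leib},
$$cy'\equiv\{x,cy\}-\{xy,c\}\pmod{xR}.$$
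Here $x,xy\in xR$, while $cy,c\in A^n\subseteq\gamma_{n+1}(R)+xR$.
By~\eqref{ideals}, both brackets lie in $\gamma_{n+2}(R)+xR$.

Claims 2 and 3. Put $I=A^{2^n-1}$, and let $U$ be $\tilde\delta_n(R)$ or $\delta_n(R)$, respectively.
The inductive assumption and $x^2R\subseteq xR$ give $xI\subseteq(U\cap xR)+x^2R$. So, by~\eqref{ideals},
\begin{equation}\label{UU}
\{xI,xI\}\subseteq\{U,U\}+x^2R.
\end{equation}
The ideal $A^{2^{n+1}-1}=I^2A$ is spanned by the elements $aby'$ with $a,b\in I$, $y\in R$.
Substituting $by$ for $b$ in the second formula of~\eqref{leib}, we get
$$xaby'\equiv\{xa,xby\}-y\{xa,xb\}\pmod{x^2R}.$$
Together with~\eqref{UU}, this proves Claim~2.
Now add the same congruence with $a$ and $b$ interchanged. The last terms cancel, leaving
$$2xaby'\equiv\{xa,xby\}+\{xb,xay\}\pmod{x^2R}.$$
Together with~\eqref{UU}, this proves Claim~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tid}]
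Let $x,y_1,\dots,y_N\in R$ and $w=\{x,y_1\}\cdots\{x,y_N\}$.
Extend the bracket $K[t]$-bilinearly to the polynomial ring $R[t]$. This Poisson algebra satisfies the same hypothesis as $R$.
Apply Lemma~\ref{Lkey} to the element $x-t$ of $R[t]$.
As $\{x-t,y_i\}=\{x,y_i\}$, in each of the three cases we obtain
$$(x-t)w\in(x-t)^2R[t].$$
The polynomial $x-t$ has leading coefficient $-1$, so it is not a zero divisor, and $w\in(x-t)R[t]$.
Substituting $t=x$ gives $w=0$.
\end{proof}

\section{Lie algebras of bounded width}\label{Swidth}
The next lemma is the Lie analogue of B.\,H.~Neumann's theorem on groups with boundedly finite conjugacy classes~\cite{N}.
A quantitative form, due to P.\,M.~Neumann, is also used in~\cite{MP}.
We need only finiteness, which has a short standard proof.

\begin{Lemma}\label{Lneu}
If the dimensions of the spaces $[x,L]$, $x\in L$, are bounded, then $\dim L^2<\infty$.
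\end{Lemma}
\begin{proof}
Choose $x$ with $\dim[x,L]$ maximal, and let $[x,y_1],\dots,[x,y_m]$ be a basis of $[x,L]$.
The centralizer $C$ of $x,y_1,\dots,y_m$ has finite codimension, so $L=C+V$ with $\dim V<\infty$.
Let $a,b\in C$. Then $[x+a,y_i]=[x,y_i]$ for all $i$, so $[x+a,L]=[x,L]$ by maximality.
Hence $[a,b]=[x+a,b]\in[x,L]$.
Thus $L^2=[C,C]+[V,L]\subseteq[x,L]+[V,L]$, which is finite dimensional.
\end{proof}

\begin{Corr}\label{Cfin}
Suppose that $\s(L)$ is Lie nilpotent, or strongly solvable, or solvable with $p>2$. Then $\dim L^2<\infty$.
\end{Corr}
\begin{proof}
By Theorem~\ref{Tid}, there is an $N$ such that $[x,y_1]\cdots[x,y_N]=0$ in $\s(L)$ for all $x,y_1,\dots,y_N\in L$.
These $N$ factors must be linearly dependent.
So $\dim[x,L]<N$ for all $x\in L$, and Lemma~\ref{Lneu} applies.
\end{proof}

\section{Lie nilpotence of $\s(L)$}\label{Snilp}
\begin{proof}[Proof of Theorem~\ref{Tnilp}]
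Put $R=\s(L)$.
Implication $(1)\Rightarrow(2)$ is~\eqref{weak}, and $(2)\Rightarrow(3)$ follows from $L\subseteq R$ and Corollary~\ref{Cfin}.

Assume (3). For $i\ge0$ choose a basis $B_i$ of $\gamma_{i+1}(L)$ modulo $\gamma_{i+2}(L)$, and give its elements weight $i$.
The union of the $B_i$ is a basis of $L$ with finitely many elements of positive weight.
The weight of a monomial is the sum of the weights of its factors, so every nonzero monomial of $R$ has weight at most
$$W=(p-1)\sum_{i\ge1}i\,|B_i|.$$
Let $E_n$ be the ideal spanned by the monomials of weight at least $n$. Then $E_iE_j\subseteq E_{i+j}$.
For $b\in B_i$ we have $\{b,R\}\subseteq\gamma_{i+2}(L)R\subseteq E_{i+1}$, so the Leibniz rule gives $\{E_n,R\}\subseteq E_{n+1}$.
Therefore $R^{(n)}\subseteq E_n$ for all $n$, and
\begin{equation}\label{upper}
R^{(W+1)}=0.\qedhere
\end{equation}
\end{proof}

\section{Solvability of $\s(L)$}\label{Ssolv}
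\begin{proof}[Proof of Theorem~\ref{Tsolv}]
Put $R=\s(L)$.
Implication $(1)\Rightarrow(2)$ is~\eqref{weak}.
Implications $(1)\Rightarrow(3)$ for all $p$, and $(2)\Rightarrow(3)$ for $p>2$, follow from $L\subseteq R$ and Corollary~\ref{Cfin}.

Assume (3), and consider the Poisson ideals $J_i=\delta_i(L)R$, $i\ge1$.
Each is generated by finitely many nilpotent elements, and so is a nilpotent ideal. We have
$$\{J_i^k,J_i^k\}\subseteq J_i^{2k}+J_{i+1},\qquad k\ge1.$$
Indeed, expand $\{g_1\cdots g_kr,\,h_1\cdots h_ks\}$ by the Leibniz rule, where $g_j,h_l\in\delta_i(L)$ and $r,s\in R$.
The terms containing some $\{g_j,h_l\}$ lie in $J_{i+1}$, and each of the others has $2k$ factors from $J_i$.

Consequently, $\tilde\delta_m(R)\subseteq J_i$ implies $\tilde\delta_{m+l}(R)\subseteq J_i^{2^l}+J_{i+1}$ for all $l\ge0$, and the right side equals $J_{i+1}$ for large $l$.
Starting from $\tilde\delta_1(R)\subseteq J_1$, we see that every $J_i$ contains some $\tilde\delta_m(R)$.
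Since $L$ is solvable, $J_i=0$ for large $i$, and (1) follows.
\end{proof}

\section{Products of commutators and Lie nilpotency classes}\label{Sclass}
Put $\Gamma_m=\gamma_m(R)R$.
The following lemma is a condensed form of~\cite[Lemmas~8.2--8.4]{MP}, whose skew-symmetry argument comes from Krasilnikov's work on associative rings~\cite{K}.
A formula for a second derivative will then replace the remaining product estimates of~\cite{MP}.

\begin{Lemma}\label{Ltwo}
If $R$ is a Poisson algebra and $\ch K\ne3$, then $\{R,\{R,\Gamma_m\}\}\subseteq\Gamma_{m+2}$ for all $m\ge1$.
\end{Lemma}
\begin{proof}
For $u\in\gamma_k(R)$, $v\in\gamma_l(R)$ and $a,b\in R$, the Leibniz rule gives
\begin{equation}\label{skew}
\{u,a\}\{v,b\}+\{u,b\}\{v,a\}=\{u,\{v,ab\}\}-a\{u,\{v,b\}\}-b\{u,\{v,a\}\}\in\Gamma_{k+l+1}.
\end{equation}
All congruences below are modulo $\Gamma_{m+2}$. Let $v\in\gamma_m(R)$ and $z,x,a\in R$. By~\eqref{skew} with $k=1$,
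\begin{equation}\label{exp}
\begin{split}
\{z,\{x,av\}\}&=v\{z,\{x,a\}\}+a\{z,\{x,v\}\}+\big(\{a,z\}\{v,x\}+\{a,x\}\{v,z\}\big)\\
&\equiv v\{z,\{x,a\}\}.
\end{split}
\end{equation}
It remains to prove that $v\{z,\{x,a\}\}\equiv0$, which is clear for $m=1$.
For $m\ge2$ we may take $v=\{w,b\}$ with $w\in\gamma_{m-1}(R)$, $b\in R$. Consider
$$f(z,x,a,b)=\{z,\{x,a\}\}\{w,b\}\pmod{\Gamma_{m+2}}.$$
It is skew-symmetric in $x,a$. It is skew-symmetric in $z,b$, by~\eqref{skew} applied to $\{x,a\}$ and $w$.
It is also skew-symmetric in $a,b$, because~\eqref{exp} gives
$$0\equiv\{z,\{x,\{w,ab\}\}\}=\big\{z,\{x,a\{w,b\}+b\{w,a\}\}\big\}\equiv f(z,x,a,b)+f(z,x,b,a).$$
These three transpositions generate all permutations of the four arguments.
Hence $f$ is invariant under cyclic permutations of $z,x,a$, and the Jacobi identity yields $3f\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tclass}]
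By Theorem~\ref{Tnilp}, the notation of Section~\ref{Snilp} applies, and the number in the statement is $W+1$.
By~\eqref{upper} and~\eqref{weak}, both classes are at most $W+1$.

For $i\ge1$ choose $B_i$ to consist of commutators $e=[a,y]$ with $a\in\gamma_i(L)$, $y\in L$.
For such an $e$ put $D=\{a,\cdot\}$.
By the Jacobi identity, $D$ is a linear combination of products of $i$ inner derivations of $R$.
For all $c\in R$, the Leibniz rule gives
$$ec=D(cy)-yD(c),\qquad 2e^2c=D^2(cy^2)-2yD^2(cy)+y^2D^2(c).$$
The first formula shows that $eR^{(m)}\subseteq R^{(m+i)}$.
If $p>3$, then $D^2(\Gamma_m)\subseteq\Gamma_{m+2i}$ by Lemma~\ref{Ltwo}, and the second formula shows that $e^2\Gamma_m\subseteq\Gamma_{m+2i}$.

Starting from $1\in R^{(0)}=\Gamma_1$, we find that the nonzero monomial
$\prod_{i\ge1}\prod_{e\in B_i}e^{p-1}$ lies in $R^{(W)}$ and, for $p>3$, in $\Gamma_{W+1}$.
Thus $R^{(W)}\ne0$ for every $p$, and $\gamma_{W+1}(R)\ne0$ for $p>3$.
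\end{proof}

\section{Lie identities of $S(L)$}\label{Ssym}
\begin{proof}[Proof of Theorem~\ref{Tsym}]
If $L$ is abelian, then the bracket of $S(L)$ is zero.
Conversely, by~\eqref{weak} and Theorem~\ref{Tid}, each of the listed properties gives $[x,y]^N=0$ for some $N$ and all $x,y\in L$.
Since $S(L)$ is a domain, $L$ is abelian.
\end{proof}

\end{document}
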